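\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}

\newtheorem*{MainTheorem}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Proposition}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Broken Geodesics and the\\ Homology of Nearby Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Kragh's theorem that, for a closed connected exact Lagrangian $L\subset T^*N$, the projection $L\to N$ is a homology equivalence as soon as it is onto on fundamental groups. Nothing is assumed about the Maslov class, and $N$ need not be orientable. We bound the distance that the filtered Floer homology of the pair $(sL,sL+d\phi)$ travels as $s$ runs from $0$ to $\infty$, allowing $\phi$ to depend on auxiliary variables. When $\phi$ is the energy of broken geodesics, the bound shows that the homotopy fiber of $L\to N$ has finite dimensional homology. Poincar\'e duality then forces it to be acyclic. An appendix deduces from the same bound that $L\to N$ is a homotopy equivalence.

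\tableofcontents

\section{Introduction}

Throughout the paper $N$ is a closed connected smooth manifold of dimension $n$, and $\lambda$ denotes the Liouville form of a cotangent bundle. We fix a closed connected embedded Lagrangian $L\subset T^*N$ and a function $f\colon L\to\R$ with $\lambda|_L=df$. We write $p\colon L\to N$ for the projection and $F$ for its homotopy fiber. Arnold's nearby Lagrangian conjecture predicts a Hamiltonian isotopy from $L$ to the zero section. A counterexample has recently been announced \cite{OAI}, but what the conjecture predicts about homology is true. Our purpose is to give a short proof of the following theorem, which is the main theorem of Kragh's paper \cite{Kr13} without the hypothesis that $N$ is oriented.

\begin{MainTheorem}
If $p$ maps $\pi_1(L)$ onto $\pi_1(N)$, then $F$ has the integral homology of a point. In particular $p_*\colon H_*(L;\Z)\to H_*(N;\Z)$ is an isomorphism.
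\end{MainTheorem}

As in \cite{Kr13}, the hypothesis can be arranged by passing to a finite cover.

\begin{Corollary}\label{cor:cover}
The subgroup $p_*\pi_1(L)\subset\pi_1(N)$ always has finite index, and $p$ lifts to a homology equivalence from $L$ to the corresponding cover $\widehat N$.
\end{Corollary}

\begin{proof}
The index is the number of components of $F$, which is finite by Proposition~\ref{prop:finite} with coefficients in $\F_2$. The inclusion of $L$ lifts to an exact Lagrangian embedding in $T^*\widehat N$, and the Main Theorem applies to this lift.
\end{proof}

The first results of this kind assumed that the Maslov class vanishes. Fukaya, Seidel and Smith \cite{FSS} and Nadler \cite{Nad} treated simply connected $N$ under a spin condition, and Abouzaid \cite{Ab} proved homotopy equivalence for every $N$. Kragh \cite{Kr13} dispensed with the Maslov condition by constructing a parametrized ring spectrum and a multiplicative spectral sequence. Guillermou \cite{Gu} gave a second proof, based on the construction of a sheaf quantization of $L$. For vanishing Maslov class there is a simpler argument in \cite{Kr17}, which builds a spectral sequence from fiber-wise Floer homology. The simplest earlier proof of the general case that we know is due to Husin and Kragh \cite{HK}. It develops Floer theory with coefficients in modules over chains on loop spaces, a version of the product for this theory, and cosimplicial local systems. It also proves that the Maslov class vanishes, which we neither need nor reprove.

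Our proof of the Main Theorem uses only the Floer homology of two closed exact Lagrangians, with field coefficients and with its action filtration. It needs no grading, no product and no Floer theoretic spectral sequence. The reason is that we ask very little of symplectic topology: it only has to show that $H_*(F)$ is \emph{finite dimensional}.

In Section~\ref{sec:floer} we list the standard properties of filtered Floer homology that we use. We deduce that when a pair of Lagrangians moves, its Floer homology moves no faster than the actions of its intersection points. This is a form of continuity in Hofer's metric (see e.g.\ \cite{KS}). The parallel transport of Conley indices in \cite{Kr13} rests on a similar principle.

In Section~\ref{sec:rescale} we apply this to the pairs $(sK,sK+d\phi)$, where $K=L\times P$ for an auxiliary closed manifold $P$, and $\phi$ is a function on $N\times P$. For small $s$ the actions cluster around the critical values of $\phi$. We take this idea from \cite{Kr17} and \cite{AK}. For large $s$ one sees instead the Morse theory of $\phi$ pulled back to $L\times P$. The key point is that the whole path $0<s<\infty$ has finite length, with a bound that involves only $L$ and the size of $d\phi$ at the points that are critical in the $P$ direction.

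In Section~\ref{sec:fiber} we let $\phi$ be the energy of broken geodesics with $r$ pieces, as in \cite{Mi}. The bound tends to $0$ as $r\to\infty$. It follows that no homology class of $F$ first appears at high energy, so $H_*(F)$ is finite dimensional. We have not found the bound, or this route to the theorem, in the literature.

Section~\ref{sec:main} is pure topology. Since $L$ and $N$ have the same dimension, the top homology of $F$ has to lie in degree $0$. This is a classical kind of argument (compare \cite{Go}), and related dimension arguments appear in \cite{FSS} and \cite{Kr17}. Appendix~\ref{sec:app} recovers the homotopy equivalence theorem of Abouzaid and Kragh \cite{Ab,Kr13}. It is not needed for the Main Theorem.

\begin{Remark}
Away from characteristic $2$ the signs in Floer homology require spin structures. As in \cite{Kr13} we therefore run the argument twice. The first run, over $\F_2$, determines the Stiefel--Whitney classes of $L$, and this permits a second run over any field. For us a spin structure includes an orientation.
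\end{Remark}

\section{Filtered Floer Homology and Paths of Pairs}\label{sec:floer}

In this section we state what we need from Floer theory. Fix a field $k$. Unless other coefficients are shown, $H_*$ is the sum of all homology groups with coefficients in $k$.

A \textbf{persistence module} $V$ is a functor from the ordered set $\R$ to vector spaces. So it consists of spaces $V^a$ and structure maps $V^a\to V^b$ for $a\le b$. An \textbf{$\varepsilon$-interleaving} of $V$ and $W$ consists of natural maps $V^a\to W^{a+\varepsilon}$ and $W^a\to V^{a+\varepsilon}$ whose composites, in both orders, are structure maps. The infimum $D(V,W)$ of all such $\varepsilon$ satisfies the triangle inequality. A function $g$ on a closed manifold defines the persistence module $S(g)^a=H_*(\{g<a\})$, and inclusions of sublevel sets give
\begin{equation}\label{eq:sublevel}
D(S(g),S(g'))\le\max|g-g'|.
\end{equation}

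Let $M$ be a closed manifold and $\pi\colon T^*M\to M$ the projection. A \textbf{brane} is a closed Lagrangian $K\subset T^*M$ with a primitive $f_K$ of $\lambda|_K$ and, unless $k$ has characteristic $2$, a spin structure. Consider a smooth path of branes $K^s$, given by embeddings $\iota_s\colon K\to T^*M$ and functions $f_s$ with $\iota_s^*\lambda=df_s$. Its \textbf{velocity} is
\[
h^s=\partial_sf_s-\lambda(\partial_s\iota_s).
\]
As a function on $K^s$ this does not depend on the parametrizations $\iota_s$. Cartan's formula gives
\begin{equation}\label{eq:cartan}
dh^s=d\lambda(\partial_s\iota_s,\cdot\,)|_{TK^s}.
\end{equation}
We will move branes in four ways, always carrying the spin structure along.
\begin{itemize}
\item The fiber-wise dilation $sK$, $s>0$, has primitive $sf_K$. As a path in $s$ it has velocity $f_K$, because $\lambda$ vanishes on vertical vectors.
\item For $\phi\colon M\to\R$ the translate $K+d\phi$ has primitive $f_K+\phi\circ\pi$. The path $K+t\,d\phi$ has velocity $\phi\circ\pi$.
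\item A compactly supported Hamiltonian $H^s$ has a flow $\psi^s$, defined by $d\lambda(X_H,\cdot\,)=dH$. We give $\psi^sK$ the primitive for which this path has velocity $H^s$. It is obtained by adding to $f_K$ the integral of $H+\lambda(X_H)$ along flow lines.
\item Identify a neighborhood of $K$ symplectically with a disc bundle in $T^*K$. There $\lambda=\lambda_{T^*K}+d\tilde f$ for a unique extension $\tilde f$ of $f_K$. If $g\colon K\to\R$ has small differential, let $\Gamma(g)$ be the graph of $dg$ with primitive $\tilde f+g$. Every brane $C^1$-close to $K$ has this form for a unique $g$, and a path $\Gamma(g_t)$ has velocity $\partial_tg_t$.
\end{itemize}

For a pair of branes $(K_0,K_1)$ the \textbf{action} of $z\in K_0\cap K_1$ is $f_{K_1}(z)-f_{K_0}(z)$. If the pair is transverse, the points of action less than $a$ span a subcomplex of the ungraded Floer complex. The homologies $HF^a(K_0,K_1)$ of these subcomplexes form a persistence module $HF(K_0,K_1)$, which up to isomorphism does not depend on the almost complex structure. For transverse pairs it has the following properties, where the isomorphisms in HF2 and HF4 are natural in $a$.
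\begin{itemize}
\item[HF1)] If no intersection point has action in $[a,b]$, then $HF^a\to HF^b$ is an isomorphism.
\item[HF2)] $HF^a(\psi^1K_0,\psi^1K_1)\cong HF^a(K_0,K_1)\cong HF^{sa}(sK_0,sK_1)$ for every Hamiltonian flow $\psi$ and every $s>0$.
\item[HF3)] If $H$ generates $\psi$, then $D\big(HF(K_0,K_1),HF(K_0,\psi^1K_1)\big)\le\int_0^1\max|H^s|\,ds$.
\item[HF4)] If $g\colon K\to\R$ is Morse and $t>0$ is small enough, then $HF^{ta}(K,\Gamma(tg))\cong S(g)^a$.
\end{itemize}
In HF1 the two subcomplexes are equal, and HF2 follows by transporting the almost complex structure. HF3 is the usual energy estimate for continuation maps. HF4 is Floer's identification of the Floer complex of a small graph with the Morse complex \cite{Fl89}. See \cite{Fl88} and \cite[Section~1]{Au} for the construction, \cite[Section~2]{BC} for the filtration, and \cite[Chapter~8]{FOOO} and \cite[Section~2]{Kr17} for the signs. These facts hold in every Liouville manifold and do not involve the Maslov class.

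\begin{Definition}
A smooth path of pairs $(K_0^s,K_1^s)$ with velocities $h_0^s$ and $h_1^s$ has \textbf{length at most $\ell$} if there is a continuous function $v\ge0$ with $\int v\,ds\le\ell$ and
\[
|h_1^s-h_0^s|\le v(s)\qquad\text{on }K_0^s\cap K_1^s.
\]
For a piecewise smooth path we add the bounds for the pieces. The pairs along the path need not be transverse.
\end{Definition}

\begin{Lemma}\label{lem:length}
If two transverse pairs are joined by a piecewise smooth path of length at most $\ell$, then the distance $D$ between their Floer homologies is at most $\ell$.
\end{Lemma}

\begin{proof}
After reparametrizing we may assume that the path is smooth and defined on $[0,1]$. Let $\eta>0$. Extend $h_i$ from the compact submanifold $Z_i=\{(s,z)\mid z\in K_i^s\}$ to a compactly supported function $G_i$ on $[0,1]\times T^*M$. The open set $U=\{|G_1-G_0|<v+\eta\}$ contains $Z_0\cap Z_1$. So there is a partition of unity $\rho+\rho_0+\rho_1=1$ with $\rho$ supported in $U$, with $\rho_0=0$ on $Z_1$, and with $\rho_1=0$ on $Z_0$. Put
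\[
H_i=\rho\,G_i+\rho_0G_0+\rho_1G_1 .
\]
Then $H_i=h_i$ on $Z_i$, and $|H_1-H_0|=\rho\,|G_1-G_0|\le v+\eta$ everywhere.

By \eqref{eq:cartan} the field $X_{H_i}$ differs from the motion of $K_i^s$ by a field tangent to $K_i^s$. So its flow $\psi_i^s$ takes $K_i^0$ to $K_i^s$, and the primitives agree because the velocities do. By HF2 the final pair has the same Floer homology as $(K_0^0,(\psi_0^1)^{-1}\psi_1^1K_1^0)$. The isotopy $(\psi_0^s)^{-1}\psi_1^s$ is generated by $(H_1^s-H_0^s)\circ\psi_0^s$, so HF3 bounds the distance by $\ell+\eta$.
\end{proof}

\section{The Rescaling Path}\label{sec:rescale}

In this section we prove the bound on which the paper rests. Fix a Riemannian metric on $N$, scaled so that its injectivity radius is greater than $3$.

\begin{Lemma}\label{lem:quadratic}
There is a constant $C>0$ such that
\[
|f(y)-f(x)|\le C\min(1,|y-x|^2)
\]
whenever $x,y\in L$ lie in the same fiber of $T^*N$.
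\end{Lemma}

\begin{proof}
Since $f$ is bounded, we only need to consider small $|y-x|$. Choose a metric on $L$. As $L$ is compact and embedded, we can then write $y=\exp_x(u)$ with $u\in T_xL$ and $|u|=O(|y-x|)$. Since $p(y)=p(x)$, Taylor's formula gives $dp(u)=O(|u|^2)$. By the definition of $\lambda$ we have $df(u)=\langle x,dp(u)\rangle$. Hence $f(y)-f(x)=df(u)+O(|u|^2)=O(|u|^2)$. All constants are uniform by compactness.
\end{proof}

Let $P$ be a closed connected manifold and $\phi\colon N\times P\to\R$ a smooth function. We write $d\phi=(d_N\phi,d_P\phi)$, and we define $\phi_L\colon L\times P\to\R$ by $\phi_L(x,w)=\phi(p(x),w)$. It is essential that the constant $C$ below does not depend on $P$ or $\phi$.

\begin{Proposition}\label{prop:rescale}
Assume that $k$ has characteristic $2$, or that $L$ and $P$ are spin. Let $\delta>0$ and $a<b$ be such that
\begin{itemize}
\item $|d_N\phi|\le\delta$ at every point where $d_P\phi=0$, and
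\item $\phi$ has no critical value in $[a,b]$.
\end{itemize}
Then there is a persistence module $V$ such that $V^a\to V^b$ is an isomorphism and $D(V,S(\phi_L))<3C\delta$.
\end{Proposition}

\begin{proof}
Let $K=L\times P\subset T^*N\times T^*P$, with primitive $f$. Fix $0<\eta<C\delta/3$ and consider the path of pairs
\[
(sK,\;sK+d\phi),\qquad 0<s<\infty .
\]

\emph{Step 1: the length.} An intersection point is given by $(q,w)\in N\times P$ and $x,y\in L\cap T_q^*N$ such that
\begin{equation}\label{eq:intersection}
d_P\phi(q,w)=0\qquad\text{and}\qquad sx=sy+d_N\phi(q,w).
\end{equation}
So $|y-x|\le\delta/s$. The two velocities at this point are $f(x)$ and $f(y)$. By Lemma~\ref{lem:quadratic} every compact part of the path has length at most
\[
\int_0^\infty C\min(1,\delta^2/s^2)\,ds=2C\delta .
\]

\emph{Step 2: small $s$.} At a solution of \eqref{eq:intersection} we have $d\phi(q,w)=O(s)$, and the action is
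\[
\phi(q,w)+s(f(y)-f(x))=\phi(q,w)+O(s).
\]
By compactness these actions approach the set of critical values of $\phi$ as $s\to0$. So for small $s_0$ none of them lies in $[a,b]$. This remains true after a small Hamiltonian perturbation, of length at most $\eta$, which makes the pair transverse. Let $V$ be the Floer homology of the perturbed pair. By HF1 the map $V^a\to V^b$ is an isomorphism.

\emph{Step 3: large $s$.} With $t=1/s$, our pair is the dilation by $s$ of $(K,K+t\,d\phi)$. For small $t$ we have $K+t\,d\phi=\Gamma(g_t)$, where $g_t$ is smooth in $t$ and $g_0=0$. Comparing velocities at $t=0$ shows that $g_t/t\to\phi_L$ uniformly. Choose a Morse function $g$ on $K$ with $\max|g-\phi_L|<\eta$. Then choose $t<1/s_0$ so small that HF4 applies and $\max|g_t-tg|<t\eta$. Interpolate linearly from $g_t$ to $tg$, and dilate by $s$. This gives a path of length at most $\eta$ from $(sK,sK+d\phi)$ to the transverse pair $(sK,s\Gamma(tg))$. By HF2 and HF4 the Floer homology of the latter is $S(g)$.

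We have joined the pair defining $V$ to a pair with Floer homology $S(g)$ by a path of length at most $2C\delta+2\eta$. Lemma~\ref{lem:length} and \eqref{eq:sublevel} now give $D(V,S(\phi_L))\le2C\delta+3\eta<3C\delta$.
\end{proof}

\section{Finite Dimensional Approximation of the Homotopy Fiber}\label{sec:fiber}

In this section we prove that $H_*(F)$ is finite dimensional. Fix a point $q_*\in N$. As a model for $F$ we take the space of pairs $(x,\gamma)$, where $x\in L$ and $\gamma\colon[0,1]\to N$ is a piecewise smooth path from $p(x)$ to $q_*$ (see \cite[\S\S16--17]{Mi}). It is the increasing union of the open sets
\[
F^e=\Big\{(x,\gamma)\;\Big|\;\int_0^1|\gamma'|^2\,dt<e\Big\}.
\]

For an integer $r\ge2$ let $P=N^{r-1}$, and define $E\colon N\times P\to\R$ by
\[
E(q_0,\dots,q_{r-1})=\sum_{i=1}^r\dist(q_{i-1},q_i)^2,\qquad q_r=q_* .
\]
By our choice of metric, $E$ is smooth near $\{E\le9\}$. Fix a smooth function $\chi\colon\R\to\R$ with $0\le\chi'\le1$, which is the identity on $(-\infty,8]$ and constant on $[9,\infty)$. Then $\phi=\chi\circ E$ is smooth on all of $N\times P$.

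For $c\le8$ a point of $\{\phi_L<c\}$ determines a broken geodesic through $p(x),q_1,\dots,q_r$, with breaks at the times $i/r$ and with energy $rE$. This defines homotopy equivalences
\begin{equation}\label{eq:broken}
\{\phi_L<c\}\xrightarrow{\ \simeq\ }F^{rc}\qquad(c\le8),
\end{equation}
which commute with the inclusions as $c$ grows. Indeed, by the Cauchy--Schwarz inequality each of the $r$ pieces of a path in $F^{rc}$ has length less than $\sqrt c<3$. So we can gradually replace the pieces by the unique shortest geodesics, without raising the energy. This is the deformation retraction of \cite[Theorem~16.2]{Mi}. It fixes the end points and depends continuously on them, so the parameter $x$ makes no difference.

\begin{Lemma}\label{lem:energy}
The function $\phi$ has no critical value in $[2,7]$, and $|d_N\phi|\le6/\sqrt r$ wherever $d_P\phi=0$.
\end{Lemma}

\begin{proof}
Where $\chi'(E)=0$ we have $d\phi=0$ and $\phi\ge8$. So consider a point with $\chi'(E)\ne0$ and $d_P\phi=0$. There $E<9$ and $d_PE=0$. The gradient of $\dist(\cdot,q')^2$ at $q$ is $-2\exp_q^{-1}(q')$, which has length $2\dist(q,q')$. Hence $d_PE=0$ implies that the $r$ distances $\dist(q_{i-1},q_i)$ are equal, and so
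\[
|d_NE|=2\dist(q_0,q_1)=2\sqrt{E/r}.
\]
This is at most $6/\sqrt r$, and it vanishes only if $E=0$.
\end{proof}

\begin{Proposition}\label{prop:finite}
Assume that $k$ has characteristic $2$, or that $L$ and $N$ are spin. Then $H_*(F;k)$ has finite total dimension.
\end{Proposition}

\begin{proof}
Fix an integer $r_0\ge2$ with $18C/\sqrt{r_0}<1$, and let $r\ge r_0$. By Lemma~\ref{lem:energy} and Proposition~\ref{prop:rescale}, the module $S(\phi_L)$ is $1$-interleaved with a module $V$ for which $V^2\to V^7$ is an isomorphism. Using \eqref{eq:broken} we get a commutative diagram
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C=1.1em{
H_*(F^{r})\ar[rr]\ar[dr] && H_*(F^{3r})\ar[r] & H_*(F^{6r})\ar[rr]\ar[dr] && H_*(F^{8r})\\
& V^2\ar[ur]\ar[rrr]^{\cong} &&& V^7\ar[ur]
}}
\end{equation}
whose top row is induced by inclusions. In $H_*(F^{8r})$ the image of $H_*(F^{6r})$ lies in the image of $V^7$. This equals the image of $V^2$, which lies in the image of $H_*(F^{3r})$. Hence $H_*(F^{6r})$ and $H_*(F^{3r})$ have the same image in $H_*(F)$.

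Apply this with $r=r_0,2r_0,4r_0,\dots$. Every class in $H_*(F)$ comes from some $F^e$, so $H_*(F^{3r_0})\to H_*(F)$ is onto. Finally take $r=r_0$ and a regular value $c\in(3,8)$ of $\phi_L$. By \eqref{eq:broken} this surjection factors through the homology of $\{\phi_L\le c\}$, which is a compact manifold with boundary.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

It remains to use that $L$ and $N$ have the same dimension.

\begin{Proposition}\label{prop:corner}
If $N$ is oriented and $H_*(F;k)$ has finite total dimension, then $H_j(F;k)=0$ for all $j>0$.
\end{Proposition}

\begin{proof}
Let $m$ be the largest degree with $H_m(F)\ne0$. The groups $H_j(F)$ form local systems $\mathcal H_j$ of finite rank on $N$. Let $W$ be the dual of $\mathcal H_m$, and consider the Serre spectral sequence
\[
E^2_{ij}=H_i(N;\mathcal H_j\otimes W)\ \Longrightarrow\ H_{i+j}(L;p^*W).
\]
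It vanishes for $i>n$ and for $j>m$, so the corner term $E^2_{nm}$ survives. Together with Poincar\'e duality on $N$ this gives
\[
H_{n+m}(L;p^*W)\cong H_n(N;\End\mathcal H_m)\cong H^0(N;\End\mathcal H_m).
\]
The last group contains the identity, so it is not zero. Since $L$ has dimension $n$, we get $m=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The hypothesis says that $F$ is connected.

We may assume that $N$ is parallelizable. Indeed, let $\sigma\colon N'\to N$ be a component of the orthonormal frame bundle. This is a closed parallelizable manifold. Put
\[
L'=\{x\circ d\sigma_e\mid e\in N',\ x\in L\cap T^*_{\sigma(e)}N\}\subset T^*N'.
\]
As $\sigma$ is a submersion, $L'$ is an embedded copy of $L\times_NN'$. It has the dimension of $N'$, and the pull back of $f$ is a primitive of $\lambda|_{L'}$. So it is a closed exact Lagrangian. The projection $L'\to N'$ is the pull back of $p$ along a fibration, so its homotopy fiber is again $F$. In particular $L'$ is connected, and we may replace $(L,N)$ by $(L',N')$.

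By Propositions~\ref{prop:finite} and~\ref{prop:corner} with $k=\F_2$, the space $F$ has the $\F_2$-homology of a point. So $p^*$ is an isomorphism of $\F_2$-cohomology rings, and it commutes with the Steenrod squares. By Wu's formula \cite[Theorem~11.14]{MS} these data determine the Stiefel--Whitney classes of a closed manifold. Hence $w(L)=p^*w(N)=1$, and $L$ is spin.

The two propositions now apply to every field. So the reduced homology of $F$ vanishes over $\mathbb Q$ and over every finite prime field, and therefore over $\Z$. By the Serre spectral sequence, $p$ induces an isomorphism on homology with coefficients in $\Z$, or in any local system on $N$.
\end{proof}

\appendix
\section{From Homology Equivalence to Homotopy Equivalence}\label{sec:app}

In this appendix we show that the same bound controls the fundamental group. This gives a new proof of the following theorem of Abouzaid and Kragh \cite{Ab,Kr13}.

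\begin{Thm}
For every closed connected exact Lagrangian $L\subset T^*N$ the map $p$ is a homotopy equivalence.
\end{Thm}

\begin{proof}
By the two lemmas below, $p$ is an isomorphism on fundamental groups. By the Main Theorem its lift to the universal covers, which has homotopy fiber $F$, is a homology equivalence. Now apply Whitehead's theorem.
\end{proof}

\begin{Lemma}\label{lem:onto}
The map $p_*\colon\pi_1(L)\to\pi_1(N)$ is onto.
\end{Lemma}

\begin{proof}
Suppose not. The image has finite index by Corollary~\ref{cor:cover}. Replace $N$ by the finite cover corresponding to the largest normal subgroup contained in the image. The preimage of $L$ has one component for each coset of the image, and each component maps onto the fundamental group of the cover. By the Main Theorem we thus have two disjoint closed exact Lagrangians $L_0,L_1\subset T^*N$ whose projections have degree $1$ modulo $2$.

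Take $k=\F_2$ and let $q_*$ be a regular value of both projections. Let $P$ and $\phi$ be as in Section~\ref{sec:fiber}, and put $K_i=L_i\times P$. Lemma~\ref{lem:quadratic} did not use connectedness, so it holds for $L_0\cup L_1$. Hence Steps 1 and 2 in the proof of Proposition~\ref{prop:rescale} apply to the path $(sK_0,sK_1+d\phi)$. For small $s$ they give a module $V$ for which $V^2\to V^7$ is an isomorphism. For large $s$ the two branes are disjoint. So if $r$ is large, Lemma~\ref{lem:length} shows that $V$ is $1$-interleaved with $0$. Then $V^2\to V^7$ is zero, and so $V^2=0$.

On the other hand, for small $s$ the intersection points of action less than $2$ lie near the non-degenerate minimum $(q_*,\dots,q_*)$ of $\phi$. Over a neighborhood of this point each $K_i$ is a union of an odd number of graphs. By the implicit function theorem each pair of graphs contributes exactly one intersection point, which is transverse. So $V^2$ is the homology of a complex of odd dimension, and it cannot vanish.
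\end{proof}

\begin{Lemma}
The map $p_*\colon\pi_1(L)\to\pi_1(N)$ is injective.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:onto} the space $F$ is connected, and we must show that $\pi_1(F)\to\pi_1(L)$ is trivial. This map factors through $\pi_1(L')$, with $L'$ as in Section~\ref{sec:main}. So we may assume that $N$ is parallelizable and $L$ is spin.

Let $A$ be a local system of $k$-vector spaces on $L$, of any rank. Properties HF1--HF4 remain true when one brane carries a local system, with twisted homology in HF4: each strip is weighted by parallel transport along its boundary (see \cite{Da}, \cite{Ab} and \cite[Section~2]{Kr17}). So we have the diagram \eqref{eq:diagram} with coefficients in $A$ for all $r\ge r_0$, and $r_0$ does not depend on $A$.

The diagram shows that a class in $H_*(F^r;A)$ which dies in $F^{6r}$ dies in $V^7$, hence in $V^2$, hence in $F^{3r}$. Applying this with $2^ir,\dots,2r,r$ in turn, we see that a class in $H_*(F^r;A)$ which dies in $F$ already dies in $F^{3r}$. Let $X\subset F^{8r_0}$ be the compact manifold at the end of the proof of Proposition~\ref{prop:finite}. Let $Y$ be defined in the same way with $r=8r_0$, and map $X$ to $Y$ by the retraction in \eqref{eq:broken}. Then $H_*(X;A)\to H_*(F;A)$ is onto and has the same kernel as $H_*(X;A)\to H_*(Y;A)$. So, naturally in $A$,
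\[
H_*(F;A)\cong\operatorname{im}\big(H_*(X;A)\to H_*(Y;A)\big).
\]
As $X$ and $Y$ are finite complexes, $H_*(F;A)$ vanishes in large degrees and commutes with direct products in $A$.

Suppose that $m$ is the largest degree with $H_m(F;A)\ne0$. Let $\widetilde N_q$ be the fiber over $q$ of the universal cover of $N$, and define a local system on $L$ by $B_x=\Map(\widetilde N_{p(x)},A_x)$. Over the homotopy fiber $F_q$ at $q$ the cover is canonically trivial, so
\[
H_j(F_q;B)\cong\Map\big(\widetilde N_q,H_j(F_q;A)\big).
\]
A global section of this local system on $N$ is a section of $H_j(F_q;A)$ over the simply connected space $\widetilde N$. The corner argument of Proposition~\ref{prop:corner} therefore gives $H_{n+m}(L;B)\cong H_m(F;A)\ne0$, and so $m=0$. Thus $H_1(F;A)=0$ for every $A$.

Finally let $Z\subset\ker p_*$ be a cyclic subgroup, and take $A=k[\pi_1(L)/Z]$. Then $H_1(F;A)=H_1(\widehat F;k)$, where $\widehat F$ is the pull back to $F$ of the cover of $L$ with fundamental group $Z$. Since $\pi_1(F)$ maps onto $\ker p_*$, the fundamental group of one component of $\widehat F$ maps onto $Z$. Hence $Z\otimes k=0$ for every field $k$, and $Z$ is trivial.
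\end{proof}

\end{document}
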